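\documentclass[11pt,reqno]{amsproc}

\title[Lagrangian analyticity via the heat kernel]{A short proof of the analyticity of Lagrangian trajectories for inviscid incompressible fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

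\begin{document}

\begin{abstract}
Constantin, Vicol and Wu showed that particle paths are real analytic in time for the Euler, surface quasi-geostrophic, porous medium and Boussinesq equations, as long as the velocity is $C^{1,\gamma}$. We give one short proof for all of these systems. The acceleration of a particle is written as an absolutely convergent Gaussian integral of difference quotients, and this integral is bounded for complex flow maps by comparison with linear maps. The proof needs no combinatorics, no theory of singular integrals, and no decay at infinity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A particle of an ideal incompressible fluid moves along an analytic curve even when the velocity field is barely more than differentiable. For the Euler equations, the Lagrangian approach to such solutions goes back to Lichtenstein~\cite{Lichtenstein}. Smoothness of the paths was proved by Chemin~\cite{Chemin}, and analyticity by Serfati~\cite{Serfati} and Gamblin~\cite{Gamblin}. Later proofs include those of Shnirelman~\cite{Shnirelman} and of Zheligovsky and Frisch~\cite{ZF}. Constantin, Vicol and Wu~\cite{CVW} found that the phenomenon is shared by a whole family of inviscid models. Our aim is to prove their theorem by a simpler method.

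Let $u(x,t)$ be a divergence free velocity on $\RR^d\times[0,T]$. The path of the particle with label $a$ solves
\begin{equation}
\frac{dX}{dt}(a,t)=u(X(a,t),t),\qquad X(a,0)=a.
\label{eq:flow}
\end{equation}
If $u$ is Lipschitz, the map $X(\cdot,t)$ preserves volume, and it distorts distances by at most the chord-arc parameter $\lambda=\exp\int_0^T\|\na u\|_{L^\infty}dt$. We fix $\gamma\in(0,1)$ and write
\[
\|f\|=\|f\|_{L^\infty}+\|\na f\|_{L^\infty}+[\na f]_{C^\gamma}
\]
for the norm of $C^{1,\gamma}(\RR^d)$. Matrices are measured in the operator norm.

The systems of~\cite{CVW} are the 2D surface quasi-geostrophic (SQG) equation~\eqref{eq:SQG}, the 2D incompressible porous medium (IPM) equation~\eqref{eq:IPM}, the 2D and 3D Euler equations~\eqref{eq:Euler}, and the 2D Boussinesq equations~\eqref{eq:Bouss}. As in that paper, the transported scalar, when there is one, has initial datum $\theta_0\in C^{1,\gamma}$. We prove:

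\begin{theorem}[\bf Lagrangian analyticity]
\label{thm:main}
Let $u$ be the velocity of a solution of one of these five systems, and suppose that $u$ is bounded in $C^{1,\gamma}$ on $[0,T]$. Then every trajectory $t\mapsto X(a,t)$ is real analytic on $[0,T]$.
\end{theorem}

In fact $X-\id$ is analytic with values in $C^{1,\gamma}$, and we obtain Cauchy inequalities in that norm (Theorem~\ref{thm:precise}). The integrability of the data assumed in~\cite[Theorem~4.1]{CVW} is not needed. When it does hold, the radius of analyticity is controlled by the data, $T$ and $\lambda$ (Remark~\ref{rem:lambda}).

The proof in~\cite{CVW} bounds all time derivatives of a singular integral by induction, using the multivariate Fa\`a di Bruno formula. The 2014 version carries this out for SQG and postpones the Boussinesq case. Two ways around the combinatorics are known. For the Euler equations, the Cauchy invariants yield a simple recursion for the Taylor coefficients, which is closed with the H\"older theory of singular integrals~\cite{ZF}. This depends on local relations that are not available for SQG. The other way is to regard \eqref{eq:flow} as an analytic ODE in a Banach space, as in~\cite{Serfati,Shnirelman}. Hernandez~\cite{Hernandez} turned this into a general criterion and verified it for vortex patches and the Euler--Poisson system. Inci~\cite{InciSQG,InciIPM,InciB} treated SQG, IPM and Boussinesq as ODEs in $H^s$, $s>2$; see also~\cite{MVY}. The work in the ODE approach lies in bounding a singular integral that has been deformed by the flow map. For SQG, \cite{InciSQG} does so by a power series expansion which relies on the kernel estimates of~\cite{CVW}.

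We also use an ODE, and our contribution is to make this bound elementary. We express the constitutive laws through the heat kernel. In all five systems the acceleration is then built from the integrals
\begin{equation}
\int_0^\infty\!\!\int_{\RR^d}\Phi\Big(\frac{Z(a)-Z(b)}{r}\Big)\frac{db}{r^d}\,dr,
\label{eq:model}
\end{equation}
where $Z$ lists the Lagrangian unknowns, and $\Phi$ is a derivative of a Gaussian times a quadratic monomial. Since $\Phi$ is entire, $Z$ may be complex. The quadratic factor makes \eqref{eq:model} converge absolutely, so there are no principal values and no cutoffs. The only cancellation we need is that, for $Z$ linear, the inner integral vanishes when $\Phi$ is replaced by one of its derivatives.

The ingredients have their own history. The acceleration is a commutator of $u\cdot\na$ with an operator of order zero, as in Ebin and Marsden~\cite{EM} for Euler and in Inci~\cite{InciSQG} for SQG. At a single scale this is the mollifier commutator of~\cite{DL,CET}, and Isett~\cite{Isett} used such commutators to study the smoothness of trajectories. Using the equation to gain decay in the kernel is an idea of Serfati; see~\cite{ACEK}. Measuring H\"older norms with the heat kernel is classical~\cite{Taibleson}. The passage from a bound to analytic paths, in Sections~\ref{sec:holo} and~\ref{sec:proof}, is the argument of~\cite{Serfati} and~\cite[Section~2]{Hernandez}, which we include in full.

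Section~\ref{sec:evolution} states the models and derives their Lagrangian equations. Section~\ref{sec:B} contains the estimate for \eqref{eq:model}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Appendix~\ref{sec:app} checks that the constitutive laws, in the form used in~\cite{CVW}, imply the form used here.

\section{Second order Lagrangian evolution}
\label{sec:evolution}

\subsection{The models}
Let
\[
G(z)=(4\pi)^{-d/2}e^{-(z_1^2+\dots+z_d^2)/4},\qquad z\in\CC^d .
\]
For a function $g$ on $\RR^d$ put $g_r(x)=r^{-d}g(x/r)$, so that $G_r*f=e^{r^2\Delta}f$. Define, pointwise in $x$,
\begin{equation}
\TT_g f=\lim_{\rho\to\infty}\int_0^\rho g_r*f\,\frac{dr}{r}.
\label{eq:T}
\end{equation}
Below, $g$ is a Schwartz function of mean zero and $f$ is bounded and Lipschitz, so the integral converges at $r=0$. The identities $|\xi|^{-1}=\frac{2}{\sqrt\pi}\int_0^\infty e^{-r^2|\xi|^2}dr$ and $|\xi|^{-2}=\int_0^\infty 2re^{-r^2|\xi|^2}dr$ put the rotated Riesz transform and the Leray projector in this form:
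\begin{align}
\mathcal R^\perp&=\na^\perp(-\Delta)^{-1/2}=\TT_g, & g&=\tfrac{2}{\sqrt\pi}\,\na^\perp G,
\label{eq:R}\\
\PP&=(\na\dv-\Delta)(-\Delta)^{-1}=\TT_g, & g&=2(\na\otimes\na-I\Delta)G.
\label{eq:P}
\end{align}
With $D_t=\pa_t+u\cdot\na$ and $\dv u=0$, the systems are
\begin{align}
&\text{SQG:} && D_t\theta=0, && u=\mathcal R^\perp\theta, \label{eq:SQG}\\
&\text{IPM:} && D_t\theta=0, && u=-\PP(\theta e_2), \label{eq:IPM}\\
&\text{2D and 3D Euler:} && \curl D_tu=0, && u=\PP u, \label{eq:Euler}\\
&\text{Boussinesq:} && D_t\theta=0,\quad \curl(D_tu-\theta e_2)=0, && u=\PP u. \label{eq:Bouss}
\end{align}
Here $u$ and $\theta$ are bounded and continuous in $(x,t)$, and derivatives are taken in the sense of distributions. The equations with a curl are the vorticity equations, and $u=\PP u$ is the Biot--Savart law (see Appendix~\ref{sec:app}). Some such law is indispensable, since any $u=c(t)$ solves the vorticity equations.

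From now on $g$ is given by \eqref{eq:R} for SQG and by \eqref{eq:P} otherwise. The operator $\na\dv-\Delta$ annihilates curl free fields. Hence the equations give
\begin{equation}
g_r*D_tu=0\quad\text{(Euler)},\qquad g_r*D_tu=g_r*(\theta e_2)\quad\text{(Boussinesq)}.
\label{eq:nopressure}
\end{equation}

\subsection{The commutator}
For maps $X,V,F$ of the label, define
\begin{equation}
B_r(X,V,F)(a)=-\sum_{j=1}^d\int(\pa_jg)\Big(\frac{X(a)-X(b)}{r}\Big)\,\frac{V_j(a)-V_j(b)}{r}\,\frac{F(a)-F(b)}{r}\,\frac{db}{r^d}
\label{eq:Br}
\end{equation}
and
\[
B(X,V,F)=\int_0^\infty B_r(X,V,F)\,dr .
\]
In the rest of this section $X$ is the flow of a solution as in Theorem~\ref{thm:main}, and $V=u\circ X=dX/dt$. Since $\theta\circ X=\theta_0$, the scalar $\theta$ is Lipschitz in $x$, uniformly on $[0,T]$.

\begin{lemma}[\bf Evolution at one scale]
\label{lem:comm}
Let $f=\theta$ for SQG, and let $f$ be $\pm\theta e_2$ or $u$ for the other systems, with $f=u$ only for Euler and Boussinesq. Put $F=f\circ X$. Then, at each label,
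\begin{equation}
\frac{d}{dt}\big[(g_r*f)\circ X\big]=(g_r*D_tf)\circ X+r\,B_r(X,V,F).
\label{eq:comm}
\end{equation}
Moreover $B_r(X,V,F)$ is continuous in $t$ and bounded by $C\min(1,r^{-2})$.
\end{lemma}

\begin{proof}
The function $g_r*D_tf$ is continuous, by \eqref{eq:nopressure} or because $D_t\theta=0$. Therefore so is
\[
\pa_t(g_r*f)=g_r*D_tf-\sum_j\pa_j(g_r)*(u_jf).
\]
Thus $g_r*f$ is $C^1$ in $(x,t)$, and
\[
D_t(g_r*f)(x)-(g_r*D_tf)(x)=\sum_j\int(\pa_jg)\Big(\frac{x-y}{r}\Big)\frac{u_j(x)-u_j(y)}{r}\,f(y)\,\frac{dy}{r^d}.
\]
Because $\dv u=0$, the right side vanishes for constant $f$. We may therefore replace $f(y)$ by $f(y)-f(x)$. The volume preserving substitution $x=X(a,t)$, $y=X(b,t)$ now gives \eqref{eq:comm}. In the variables $x,y$, the difference quotients of $u$ and of $f$ are each at most $C\min(|x-y|,1)/r$. This gives the bound on $B_r$, and continuity follows by dominated convergence.
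\end{proof}

\subsection{The SQG, IPM and Euler equations}
In these cases $u=\TT_gf$ and $g_r*D_tf=0$, with $f=\theta$, $-\theta e_2$ and $u$ respectively. Integrate \eqref{eq:comm} in time, then against $dr/r$ over $(0,\rho)$, and let $\rho\to\infty$. The result is the integral form of
\begin{equation}
\frac{dX}{dt}=V,\qquad \frac{dV}{dt}=B(X,V,F),\qquad
F=\begin{cases}\theta_0&\text{(SQG)},\\ -\theta_0e_2&\text{(IPM)},\\ V&\text{(Euler)}.\end{cases}
\label{eq:ODE}
\end{equation}

\subsection{The Boussinesq equations}
Apply \eqref{eq:comm} to $f=u$. By \eqref{eq:nopressure} the term $(g_r*(\theta e_2))\circ X$ appears, and we apply \eqref{eq:comm} to it as well. After two integrations in time,
\[
\Big[(g_r*u)\circ X\Big]_0^t=t\,g_r*(\theta_0e_2)+r\int_0^t\Big(B_r(X,V,V)+(t-s)B_r(X,V,\theta_0e_2)\Big)ds .
\]
Integrate against $dr/r$ over $(0,\rho)$ and let $\rho\to\infty$. The left side and the last term converge. Hence the limit $W_0=\PP(\theta_0e_2)$ exists, and
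\begin{equation}
V(t)-V(0)=t\,W_0+\int_0^t\Big(B(X,V,V)+(t-s)B(X,V,\theta_0e_2)\Big)ds .
\label{eq:W0}
\end{equation}
With $W(t)=W_0+\int_0^tB(X,V,\theta_0e_2)\,ds$, this reads
\begin{equation}
\frac{dX}{dt}=V,\qquad \frac{dV}{dt}=B(X,V,V)+W,\qquad \frac{dW}{dt}=B(X,V,\theta_0e_2).
\label{eq:ODE:B}
\end{equation}
So far \eqref{eq:ODE} and \eqref{eq:ODE:B} hold at each fixed label, with right sides that are continuous in $t$.

\section{Analyticity of the acceleration: Gaussian lemmas}
\label{sec:B}

In this section $X=\id+Y$, $V$ and $F$ are arbitrary complex valued maps, unrelated to any solution.

\begin{proposition}[\bf The main estimate]
\label{prop:B}
For every $N>0$, the map $(Y,V,F)\mapsto B(\id+Y,V,F)$ is holomorphic from the open subset
\[
\|\na Y\|_{L^\infty}<\tfrac13,\qquad \|(Y,V,F)\|<N
\]
of complex $C^{1,\gamma}$ into $C^{1,\gamma}$. On this set $\|B\|\le C(N,\gamma)$.
\end{proposition}

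\subsection{Preliminaries}
Put $Z=(X,V,F)$, and write points of its target as $(z,w)$, where $z\in\CC^d$ corresponds to $X$ and $w$ to $(V,F)$. If $\Psi(z,w)$ is a polynomial times $G(z)$, set
\[
A_r\Psi(a)=\int\Psi\Big(\frac{Z(a)-Z(b)}{r}\Big)\frac{db}{r^d}=\int_{\RR^d}\Psi(\delta)\,dh,
\]
where $b=a-rh$ and
\begin{equation}
\delta=\frac{Z(a)-Z(a-rh)}{r}=\int_0^1\na Z(a-srh)\,h\,ds.
\label{eq:delta}
\end{equation}
By \eqref{eq:R}, \eqref{eq:P} and \eqref{eq:Br}, each component of $B_r$ is a fixed linear combination of terms $A_r\Phi$ with
\begin{equation}
\Phi=\pa^\alpha G(z)\,w^\beta,\qquad |\alpha|\in\{2,3\},\quad |\beta|=2.
\label{eq:Phi}
\end{equation}
We shall use only these $\Phi$ and their derivatives of order at most three. Constants may depend on $\Psi$, $N$ and $\gamma$.

Both $\delta$ and $\na Z(a)h$ lie in the convex set
\[
\Gamma_h=\big\{(z,w):\ |z-h|\le|h|/3,\ \ |w|\le N|h|\big\}.
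\]
There $|\operatorname{Re}z|\ge 2|h|/3$ and $|\operatorname{Im}z|\le|h|/3$, so that $|G(z)|\le e^{-|h|^2/12}$. Consequently
\begin{equation}
|\Psi|+|\na\Psi|\le Ce^{-|h|^2/13}\qquad\text{on }\Gamma_h .
\label{eq:gauss}
\end{equation}
In particular we may differentiate the first formula for $A_r\Psi$ under the integral sign:
\begin{equation}
\na A_r\Psi(a)=\frac1r\sum_kA_r(\pa_k\Psi)(a)\,\na Z_k(a),
\label{eq:chain}
\end{equation}
where $k$ runs over all the coordinates of $(z,w)$.

\subsection{The cancellation}

\begin{lemma}[\bf Bounds at one scale]
\label{lem:scale}
Let $\Psi=\pa^\alpha G(z)\,w^\beta$. For all $r>0$,
\[
|A_r\Psi|\le C\min(1,r^{-|\beta|}),\qquad\text{and}\qquad |A_r\Psi|\le Cr^\gamma\quad\text{if }|\alpha|>|\beta|.
\]
\end{lemma}

\begin{proof}
The bound $|A_r\Psi|\le C$ follows from \eqref{eq:gauss}. The $w$ part of $\delta$ is at most $2N/r$, so \eqref{eq:gauss} for $\pa^\alpha G$ gives $|A_r\Psi|\le Cr^{-|\beta|}$.

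For the last bound, \eqref{eq:delta} gives $|\delta-\na Z(a)h|\le Nr^\gamma|h|^{1+\gamma}$. By \eqref{eq:gauss} and the convexity of $\Gamma_h$,
\[
\Big|A_r\Psi(a)-\int\Psi(\na Z(a)h)\,dh\Big|\le Cr^\gamma .
\]
The integral on the left is $\int(\pa^\alpha G)(Lh)\,P(h)\,dh$, where $L=I+\na Y(a)$ and $P$ is a polynomial of degree at most $|\beta|$. The matrix $L$ is invertible. By the chain rule, $(\pa^\alpha G)(Lh)$ is therefore a linear combination of derivatives of order $|\alpha|$ of the Schwartz function $h\mapsto G(Lh)$. If $|\alpha|>|\beta|$, integration by parts shows that the integral is zero.
\end{proof}

\subsection{The \texorpdfstring{$L^\infty$}{L infinity}, Lipschitz and H\"older estimates}
Let $\Phi$ be as in \eqref{eq:Phi}. A derivative in $z$ raises $|\alpha|$ by one, and a derivative in $w$ lowers $|\beta|$ by one or gives zero. Hence the bound $Cr^\gamma$ applies to all first and second derivatives of $\Phi$. Also, the first derivatives still have $|\beta|\ge1$. Lemma~\ref{lem:scale} and \eqref{eq:chain} yield
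\begin{equation}
|A_r\Phi|\le C\min(1,r^{-2}),\qquad |A_r(\pa_k\Phi)|\le C\min(r^\gamma,r^{-1}),\qquad |\na A_r(\pa_k\Phi)|\le Cr^{\gamma-1}.
\label{eq:three}
\end{equation}
By the first bound, $\int_0^\infty A_r\Phi\,dr$ is bounded. By the second bound and \eqref{eq:chain}, it is $C^1$, with
\[
\na\int_0^\infty A_r\Phi\,dr=\sum_kS_k\na Z_k,\qquad S_k=\int_0^\infty A_r(\pa_k\Phi)\,\frac{dr}{r},\qquad |S_k|\le C.
\]
If $|a-a'|=\ell$, we use the second bound for $r<\ell$ and the third for $r>\ell$, and find
\[
|S_k(a)-S_k(a')|\le C\int_0^\ell r^{\gamma-1}\,dr+C\ell\int_\ell^\infty r^{\gamma-2}\,dr\le C\ell^\gamma .
\]
Since $\na Z_k$ is also bounded in $C^\gamma$, we conclude that $\|B\|\le C$.

\subsection{Holomorphy}
\label{sec:holo}
We record an elementary fact. If $f_s(a)$ is continuous in $s$ for each $a$, then
\begin{equation}
\Big\|\int_{s_1}^{s_2}f_s\,ds\Big\|\le|s_2-s_1|\,\sup_s\|f_s\|,
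\label{eq:average}
\end{equation}
where the integral is taken at each label. Indeed, the Riemann sums obey this bound, and by the Arzel\`a--Ascoli theorem it passes to pointwise limits.

Now restrict $B$ to a disc $Z+\zeta Z'$, $|\zeta|\le\varepsilon$, contained in its domain. At a fixed label, the integrand $\Phi(\delta)$ is entire in $\zeta$ and bounded by $C\min(1,r^{-2})e^{-|h|^2/13}$. So $B(Z+\zeta Z')(a)$ is holomorphic in $\zeta$. By Cauchy's formula and \eqref{eq:average}, its Taylor coefficients $c_n(a)$ satisfy $\|c_n\|\le C\varepsilon^{-n}$, and thus the Taylor series converges in $C^{1,\gamma}$ for $|\zeta|<\varepsilon$. A bounded map on an open subset of a complex Banach space which is holomorphic along every complex line is holomorphic, that is, complex Fr\'echet differentiable~\cite[Section~3.17]{HP}. This proves Proposition~\ref{prop:B}.\qed

\section{Lagrangian analyticity for the five systems}
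\label{sec:proof}

Theorem~\ref{thm:main} is contained in the following statement, in which $\theta_0=0$ for the Euler equations.

\begin{theorem}[\bf Cauchy inequalities]
\label{thm:precise}
Consider a solution of one of \eqref{eq:SQG}--\eqref{eq:Bouss} on $[0,T]$ with
\[
\|\theta_0\|+\sup_{0\le t\le T}\|u(\cdot,t)\|\le M.
\]
Then $t\mapsto X(\cdot,t)-\id$ is real analytic from $[0,T]$ to $C^{1,\gamma}$. There is $R=R(M,T,\gamma)>0$ such that
\[
\sup_{0\le t\le T}\|\pa_t^nX(\cdot,t)\|\le n!\,R^{-n}\qquad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{proof}
All constants depend only on $M$, $T$ and $\gamma$. Fix $t_0\in[0,T]$, and label the particles by their positions at time $t_0$. Call the resulting flow $\id+Y$, so that $Y(t_0)=0$. Section~\ref{sec:evolution} applies to this flow on both sides of $t_0$, with $t_0$ as the initial time and $\theta(\cdot,t_0)$ in place of $\theta_0$. Let $U=(Y,V)$, or $U=(Y,V,W)$ for Boussinesq, and write \eqref{eq:ODE} or \eqref{eq:ODE:B} as
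\begin{equation}
U(t)=U(t_0)+\int_{t_0}^t\FF(U(s))\,ds.
\label{eq:integral}
\end{equation}

\emph{Step 1: the given solution solves \eqref{eq:integral} in $C^{1,\gamma}$.}
We have $|Y|\le MT$. Gr\"onwall's inequality, applied to $\pa_t\na Y=(\na u\circ(\id+Y))(I+\na Y)$ and to its difference at two labels, gives
\[
\|\na Y(t)\|_{L^\infty}\le e^{M|t-t_0|}-1,\qquad \|Y(t)\|\le C,\qquad 0\le t\le T.
\]
Hence composition with the flow between any two times is a linear operator on $C^{1,\gamma}$ of norm at most $C$. In particular $\|V(t)\|+\|\theta(\cdot,t_0)\|\le C$.

Let $\tau=\min(T/2,1/(4M))$ and $J=[0,T]\cap[t_0-\tau,t_0+\tau]$. On $J$ we have $\|\na Y\|_{L^\infty}\le e^{1/4}-1<1/3$, so Proposition~\ref{prop:B} bounds every term $B$ in the equations. For Boussinesq we must also bound $W$. Evaluate \eqref{eq:W0} at a point of $J$ at distance $\tau$ from $t_0$ and use \eqref{eq:average}. This gives $\|W(t_0)\|\le C$, and then $\|W(t)\|\le C$ on $J$.

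We can thus choose $N=N(M,T,\gamma)$ so that the complex open set
\[
\Omega=\big\{U:\ \|\na Y\|_{L^\infty}<1/3,\ \ \|U\|<N\big\}
\]
contains both $U(J)$ and the open ball of radius $1/3$ about $U(t_0)$. By Proposition~\ref{prop:B}, $\FF$ is holomorphic on $\Omega$ and bounded there by a constant $K$. Then \eqref{eq:average} gives
\begin{equation}
\|U(t)-U(s)\|\le K|t-s|,\qquad s,t\in J.
\label{eq:lip}
\end{equation}
So $\FF(U(s))$ is continuous in norm, and \eqref{eq:integral} holds in $C^{1,\gamma}$ on $J$.

\emph{Step 2: complex time.}
Let $\mathcal B$ be the closed ball of radius $1/6$ about $U(t_0)$. By Cauchy's inequality, $\FF$ has Lipschitz constant at most $6K$ on $\mathcal B$. Put $R_0=\min(\tau,1/(12K))$, and consider the holomorphic maps from the disc $|t-t_0|<R_0$ to $\mathcal B$, with the supremum distance. The right side of \eqref{eq:integral} maps this complete metric space to itself and contracts distances by the factor $6KR_0\le1/2$. Let $U_*$ be its fixed point.

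By \eqref{eq:lip}, the given solution lies in $\mathcal B$ for $t\in[0,T]$ with $|t-t_0|<R_0$. On this interval the same estimate gives $\sup\|U-U_*\|\le\frac12\sup\|U-U_*\|$, so $U=U_*$. Hence $Y$ is analytic near $t_0$, and Cauchy's inequalities give
\[
\|\pa_t^nY(t_0)\|\le n!\,R_0^{-n},\qquad n\ge1 .
\]

\emph{Step 3: the original labels.}
We have $X(\cdot,t)=X(\cdot,t_0)+Y(t)\circ X(\cdot,t_0)$, and composition with $X(\cdot,t_0)$ is a bounded linear operator independent of $t$. So $X-\id$ is analytic near $t_0$, and $\|\pa_t^nX(\cdot,t_0)\|\le Cn!\,R_0^{-n}$ with $C\ge1$. Since $t_0$ was arbitrary, the theorem holds with $R=R_0/C$.
\end{proof}

\begin{remark}[\bf Dependence on the chord-arc parameter]
\label{rem:lambda}
For integrable data, the usual a priori estimate removes $M$ from the statement. Let $q$ be $\na\theta$ for SQG and IPM, $\omega=\curl u$ for Euler, and $(\omega,\na\theta)$ for Boussinesq. Suppose that $q(\cdot,0)\in L^1$, as is the case in~\cite[Theorem~4.1]{CVW}. In each system $D_tq$ is linear in $q$, with coefficients affine in $\na u$. So $\|q\|_{L^1\cap L^\infty}$ is bounded in terms of the data, $T$ and $\lambda$, and
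\[
[q(t)]_{C^\gamma}\le[q(0)]_{C^\gamma}+C\int_0^t\Big((1+\|\na u\|_{L^\infty})[q]_{C^\gamma}+\|q\|_{L^\infty}[\na u]_{C^\gamma}\Big)ds .
\]
The classical potential estimate $\|u\|\le C(\|q\|_{L^1\cap L^\infty}+[q]_{C^\gamma})$ (cf.~\cite[Chapter~4]{MB}) and Gr\"onwall's inequality now bound $M$. Therefore $R$ depends only on $\gamma$, the norms of the data, $T$ and $\lambda$. The potential estimate is used only in this remark.
\end{remark}

\appendix

\section{The classical form of the constitutive laws}
\label{sec:app}

In~\cite{CVW} the velocity is given by the Riesz integral of $\theta$ for SQG, and by the Biot--Savart integral of $\omega$ for the other systems, where $\omega=-\pa_1\theta$ for IPM. We check that whenever these integrals converge, absolutely or as principal values, the limit \eqref{eq:T} exists and has the same value. The sign convention for $\mathcal R^\perp$ is immaterial, since $\theta$ may be replaced by $-\theta$.

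For \eqref{eq:R} we have $r^{-1}g_r*\theta=\frac{2}{\sqrt\pi}\na^\perp G_r*\theta$. For \eqref{eq:P}, with $\omega=\curl f$, the function $r^{-1}g_r*f$ equals $-2r\,\na^\perp G_r*\omega$ if $d=2$, and $2r\curl(G_r*\omega)$ if $d=3$. Take $\nu=0$ for \eqref{eq:R} and $\nu=1$ for \eqref{eq:P}. The substitution $s=|y|/r$ gives
\[
\int_0^\rho r^\nu\,\na G_r(y)\,dr=-\frac{y}{2(4\pi)^{d/2}|y|^{d+1-\nu}}\int_{|y|/\rho}^\infty s^{d-\nu}e^{-s^2/4}\,ds .
\]
For $\rho=\infty$ this produces the Riesz and Biot--Savart kernels. Fix $x$, and let $H(\ell)$ be the classical integral restricted to the ball of radius $\ell$ about $x$. By Fubini's theorem,
\[
\int_0^\rho(g_r*f)(x)\,\frac{dr}{r}=\int_0^\infty H(\rho s)\,d\mu(s),
\]
where $\mu$ is the probability measure proportional to $s^{d-\nu}e^{-s^2/4}ds$. For SQG we first subtract $\theta(x)$ from $\theta$, which is allowed because the kernel is odd, and which makes the integrals absolutely convergent. If $H(\ell)$ has a limit as $\ell\to\infty$, then $H$ is bounded, and the right side tends to that limit as $\rho\to\infty$. This is the claim.

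The laws can also be checked directly in the velocity--pressure formulation. For $g$ as in \eqref{eq:P} and $\dv u=0$,
\[
\int_0^\rho g_r*u\,\frac{dr}{r}=-\int_0^\rho 2r\,\Delta e^{r^2\Delta}u\,dr=u-G_\rho*u .
\]
Thus $u=\PP u$ says only that the averages $G_\rho*u$ tend to zero. This holds if $u$ vanishes at infinity, or lies in $L^p$ for some $p<\infty$, or is periodic with mean zero. For such $u$, Darcy's law $u=-\na p-\theta e_2$ gives $g_r*u=-g_r*(\theta e_2)$, and hence the law in \eqref{eq:IPM}. Finally, a constant vector may be added to the right side of any of the constitutive laws, because it cancels in the difference $V(t)-V(0)$ in Section~\ref{sec:evolution}.

\end{document}
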